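\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\operatorname{rr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tX}{\tilde X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Trails and the Hanna Neumann inequality for angled 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanna Neumann showed that the rank of the intersection of two subgroups of a free group is at most bilinear in their ranks. We prove an inequality of this kind, summed over double cosets, for the fundamental group of every compact 2-complex with nonnegative angles and negative sectional curvature in the sense of Wise. Examples include the fundamental groups of all compact hyperbolic 3-manifolds with nonempty totally geodesic boundary. The angles need not come from a metric. In place of geodesics we use trails, the paths defined by angles alone that Hooper, Valdez and Weiss introduced on zebra surfaces.
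\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup of a free group is carried by a finite graph. The number of branch points of this graph is linear in the rank of the subgroup, and every element of the subgroup is represented in the graph by its reduced word. Together these facts control intersections. Write $\rk H$ for the least number of generators of $H$, and $\rr H=\max(\rk H-1,0)$. Howson \cite{How} proved that two finitely generated subgroups $P,Q$ of a free group have finitely generated intersection, and Hanna Neumann \cite{HN} proved that $\rr(P\cap Q)\le 2\rr P\,\rr Q$. Walter Neumann \cite{WN} extended this bound to a sum over double cosets, and Friedman \cite{Fri} and Mineyev \cite{Min} obtained the sharp form
\begin{equation}\label{eq:shnc}
\sum_{PfQ}\rr(P\cap fQf^{-1})\le \rr P\,\rr Q .
\end{equation}

It is natural to ask which other groups satisfy \eqref{eq:shnc} up to a constant. Hyperbolicity is not enough, since in the fundamental group of a fibered hyperbolic 3-manifold the intersection can have infinite rank. Wise \cite{Wis} isolated a condition on 2-complexes under which subgroups behave much as they do in free groups.

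\begin{definition}\label{def:sec}
An \emph{angled 2-complex} is a combinatorial 2-complex in which each corner of each 2-cell has an angle. Throughout this paper angles are nonnegative. The link of a vertex is a graph whose edges are corners, and we regard the angles as their lengths. The \emph{curvature} of a finite graph $\Delta$ of total length $|\Delta|$ is
\[\kappa(\Delta)=2\pi-\pi\chi(\Delta)-|\Delta|.\]
A \emph{regular section} is a finite connected subgraph of a link with at least one edge and no vertex of valence one. The complex has \emph{negative sectional curvature} if every regular section has negative curvature and the angles of every $n$-sided 2-cell sum to at most $(n-2)\pi$.
\end{definition}

Wise used this condition to find small subcomplexes carrying a given subgroup. That supplies the first of the two facts above. The second calls for canonical representatives of group elements, and the definition provides no lengths to minimize.

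Hooper, Valdez and Weiss \cite{HVW} met the same difficulty on dilation surfaces and on the more general zebra surfaces. They defined a \emph{trail} to be a piecewise straight path whose angles are all at least $\pi$. Using the Gauss--Bonnet theorem in place of a metric, they showed that on a suitably triangulated surface trails join all pairs of points and represent closed curves. We carry this idea to 2-complexes and use it to study intersections of subgroups.

\subsection{Main results}

\begin{theorem}\label{thm:HN}
Let $X$ be a compact connected angled 2-complex with negative sectional curvature, and let $G=\pi_1X$. There is a constant $C$ such that for all finitely generated $H,K\le G$,
\[\sum_{HgK}\rr(H\cap gKg^{-1})\le C\,\rr H\,\rr K .\]
\end{theorem}

The bilinear order cannot be improved once $G$ contains a nonabelian free group. Our constant depends on $X$, and we do not obtain the sharp value. We deduce the theorem from a stronger statement, which lifts all finitely generated subgroups to one free group in a way that respects intersections.

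\begin{theorem}[Free models]\label{thm:models}
Let $X$ and $G$ be as above. There are a finitely generated free group $F$, a surjection $\varphi:F\to G$, a constant $C_0$, and for each finitely generated $H\le G$ a subgroup $P_H\le F$, with the following properties.
\begin{enumerate}
\item We have $\varphi(P_H)=H$ and $\rk P_H\le C_0\rk H$.
\item If $H\cap gKg^{-1}$ is nontrivial, then there is an $f\in\varphi^{-1}(g)$ with $\varphi(P_H\cap fP_Kf^{-1})=H\cap gKg^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:HN}]
If $H$ or $K$ is cyclic, both sides vanish. Otherwise $\rk H\le 2\rr H$ and $\rk K\le2\rr K$. Choose an $f$ as in (2) for each double coset with nontrivial intersection. By (1), these elements lie in distinct double cosets $P_HfP_K$. Rank does not increase in quotients, so \eqref{eq:shnc} gives the result with $C=4C_0^2$.
\end{proof}

The geometric input is an analogue for 2-complexes of the convexity and closed trail theorems of \cite{HVW}. Trails are defined in Section \ref{sec:basic}. An \emph{axis} of a deck transformation is a bi-infinite trail along which it translates.

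\begin{theorem}\label{thm:trails}
Let $X$ be a compact connected complex of triangles, each with positive angles summing to $\pi$. Suppose every cycle in the link of a vertex is longer than $2\pi$. Then:
\begin{enumerate}
\item Any two points of the universal cover $\tX$ are joined by exactly one trail.
\item Every nontrivial element of $\pi_1X$ has a nontrivial power with an axis.
\end{enumerate}
\end{theorem}

\subsection{Contexts}

\subsubsection{Surfaces and graphs of free groups}
Soma \cite{Som} proved a bilinear bound for surface groups by hyperbolic geometry. Antol\'in and Jaikin-Zapirain \cite{AJ} obtained the sharp inequality for surface groups, with Euler characteristic in place of rank. Fisher and Morales \cite{FM} extended it to hyperbolic graphs of free groups with cyclic edge groups, among other groups. These two proofs use $L^2$-Betti numbers and subgroup separability. Where they apply, their constant is better than ours.

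\subsubsection{Complexes with a metric}
If the angles come from a nonpositively curved piecewise Euclidean metric, then negative sectional curvature implies that finitely generated subgroups are quasiconvex \cite{Wis,MPW}. Intersections are then finitely generated by an argument of Short \cite{Sho}. That argument bounds the rank in terms of quasiconvexity constants, which are not controlled by the ranks of the subgroups. We know of no earlier polynomial bound in terms of ranks for this class, or for the two families below.

\subsubsection{Hyperbolic 3-manifolds}
Finite generation of intersections is classical in this setting; see \cite{Hem}.

\begin{corollary}
The inequality of Theorem \ref{thm:HN} holds for $G=\pi_1M$, where $M$ is any compact connected hyperbolic 3-manifold with nonempty totally geodesic boundary.
\end{corollary}

\begin{proof}
By Kojima \cite{Koj}, $M$ decomposes into truncated convex polyhedra all of whose vertices are hyperideal, and the dual 2-complex $X$ is a spine of $M$. A corner of $X$ is dual to an edge of a polyhedron. Give it the exterior dihedral angle of that edge. The interior angles around an edge of the decomposition sum to $2\pi$, so an $n$-sided 2-cell has angle sum $(n-2)\pi$.

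The link of a vertex is the dual graph of a polyhedron. By Bao and Bonahon \cite{BB}, each of its cycles is longer than $2\pi$. A regular section $\Delta$ is a connected graph in the sphere, with $m=2-\chi(\Delta)$ complementary regions. The boundary walk of each region has no backtracking, so it contains a cycle. Hence $2|\Delta|>2\pi m$, and $\kappa(\Delta)=\pi m-|\Delta|<0$.
\end{proof}

These angles are not given to us by a metric on the spine, so the freedom to work with angles alone is used here.

\subsubsection{Coxeter groups}
The curvature computation in the next proof is due to Wise \cite{Wis}; see also \cite{JW}.

\begin{corollary}
Let $W$ be a Coxeter group on $s\ge3$ generators with all exponents $m_{ij}>\frac{s(s-1)}{2(s-2)}$. There is a constant $C$ with $\rk(H\cap K)\le C\rk H\,\rk K$ for all finitely generated $H,K\le W$.
\end{corollary}

\begin{proof}
The Davis complex is made of $2m_{ij}$-gons, to which we give angles $\pi-\pi/m_{ij}$. A regular section with $n$ vertices has $3\le n\le s$ and at most $\binom n2$ edges. Its curvature is $\pi(2-n)+\sum\pi/m_{ij}<0$. So Theorem \ref{thm:HN} applies to a torsion-free subgroup $G$ of finite index $N$. Finally, $\rk(H\cap G)\le N\rk H$, likewise for $K$, and $\rk(H\cap K)\le\rk(H\cap K\cap G)+N$.
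\end{proof}

\subsection{Outline of paper}
Section \ref{sec:formal} reduces to complexes of triangles and records the Gauss--Bonnet estimates we need. Section \ref{sec:basic} proves that trails are unique and that nearby trails meet mostly the same edges. The two parts of Theorem \ref{thm:trails} are proved in Sections \ref{sec:connect} and \ref{sec:closed}. These three sections use only the hypotheses of that theorem.

In Section \ref{sec:free} we turn each trail into a path in a space with free fundamental group. The trails belonging to a subgroup $H$ fit in an immersed complex with at most one positively curved vertex, because a trail contributes no positive curvature. We show that only $O(\rk H)$ vertices of that complex add to the rank of the resulting free group. Section \ref{sec:questions} lists some questions.

\section{Formal definitions}\label{sec:formal}

\subsection{Reduction to triangles}

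\begin{lemma}
In Theorems \ref{thm:HN} and \ref{thm:models} we may assume that every 2-cell is a triangle with positive angles summing to $\pi$.
\end{lemma}

\begin{proof}
There are no monogons. A bigon has two zero angles, and its sides are distinct edges since links have no cycles of length zero. Collapsing it to an edge is a homotopy equivalence which contracts two link edges of length zero. Each new regular section comes from an old one with the same curvature. So we may assume that every 2-cell has $n\ge3$ sides.

There are finitely many regular sections. We may therefore replace each angle $\theta$ by $(1-\delta)\theta+\delta(n-2)\pi/n$ for a small $\delta>0$. We then increase angles until each angle sum equals $(n-2)\pi$.

Suppose a 2-cell has angles $\theta_1,\dots,\theta_n$ with $n\ge4$. There is an $i$ with $\theta_i<\pi<\theta_{i-1}+\theta_i+\theta_{i+1}$. If all angles are less than $\pi$, this follows by averaging. Otherwise some angle less than $\pi$ is adjacent to an angle of at least $\pi$. Write $\pi-\theta_i=a+b$ with $0<a<\theta_{i-1}$ and $0<b<\theta_{i+1}$, and cut off a triangle with angles $a,\theta_i,b$ along a diagonal. This only subdivides the links. Now induct.
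\end{proof}

From now on $X$ is such a complex. Fix $\epsilon\in(0,\pi]$ such that every cycle in the link of a vertex has length at least $2\pi+\epsilon$. When $X$ has negative sectional curvature, we choose $\epsilon$ so that every regular section has curvature at most $-\epsilon$.

\subsection{Segments and links}
Model each triangle on a Euclidean triangle with the given angles, considered up to scale, and glue the sides by affine maps. Straight lines and angles then make sense in $X$. Lengths do not, since transporting a length around a cycle of triangles may rescale it. For coarse statements we use the auxiliary metric $\dist$ on $\tX$ in which all edges have length one and all triangles are equilateral.

A \emph{segment} is a nondegenerate straight segment in a closed cell. The germs of segments leaving a point $x$ form a metric graph $\Lk(x)$, with distance $d_x$. Points in different components are at infinite distance. If $x$ lies in an open triangle, $\Lk(x)$ is a circle of length $2\pi$. If $x$ lies in an open edge, it consists of two poles joined by one arc of length $\pi$ for each incident side. The lower bounds on cycles give the following.

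\begin{lemma}\label{lem:girth}
An immersed path of length at most $\pi$ in $\Lk(x)$ is a shortest path. If $x$ is a vertex, an immersed path of length less than $\pi+\epsilon/2$ is the unique shortest path between its endpoints.
\end{lemma}

Given finitely many segments, we can subdivide the triangles into convex polygons so that the segments lie in the 1-skeleton. This does not change the links as metric graphs. A point of a complex mapping to such a subdivision is \emph{singular} if its image is an original vertex. The words vertex, edge and triangle, applied to $X$ or $\tX$, always refer to the original cells.

\subsection{Gauss--Bonnet}
Let $Z$ be a finite complex with a combinatorial map to a subdivision of $X$. Pull back the angles, and let $\kappa(z)$ be the curvature of the link of the vertex $z$ in $Z$. Every $n$-sided 2-cell has angle sum $(n-2)\pi$, so counting cells gives
\begin{equation}\label{eq:GB}
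\sum_z\kappa(z)=2\pi\chi(Z).
\end{equation}
The map is an \emph{immersion} if it is injective on links.

A null-homotopic closed edge path bounds a \emph{reduced} disk diagram, meaning a finite contractible planar complex whose map is locally injective on links \cite[\S2]{MW}. A concatenation of segments has a \emph{turn} at a junction $x$ if its two directions there are at distance less than $\pi$ in $\Lk(x)$. That distance is the \emph{angle} of the turn.

\begin{proposition}\label{prop:disk}
Let $D$ be a reduced disk diagram whose boundary path is nonconstant and has turns with angles $\theta_1,\dots,\theta_n$. If $D$ has $I$ singular interior vertices, then
\[2\pi+\epsilon I\le\sum_{j=1}^n(\pi-\theta_j).\]
\end{proposition}

\begin{proof}
The link of an interior vertex is an immersed circle. So its curvature is at most $0$, and at most $-\epsilon$ if it is singular. The link of a boundary vertex is a disjoint union of arcs and points. If it is disconnected, then $\kappa\le0$. Otherwise it is a path joining the two directions of the boundary, and $\kappa$ is $\pi$ minus its length. Apply \eqref{eq:GB}.
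\end{proof}

In particular an edge loop of length $n$ bounds a diagram with $O(n)$ vertices, and hence $O(n)$ triangles. So $\tX$ is Gromov hyperbolic. Also $X$ is aspherical, so $G$ is torsion-free. Both facts go back to Gersten's weight test \cite{Ger}; see also \cite{Pri}.

\begin{lemma}\label{lem:sub}
Suppose $X$ has negative sectional curvature. Let $\Delta$ be a nonempty subgraph of a finite subdivision of $\Lk(x)$. Then:
\begin{enumerate}
\item $\kappa(\Delta)\le\pi$.
\item $\kappa(\Delta)\le0$ if $\Delta$ is disconnected, contains a cycle, or contains two points at distance at least $\pi$ in $\Lk(x)$.
\item $\kappa(\Delta)\le-\epsilon$ if $x$ is a vertex and $\Delta$ contains a cycle.
\end{enumerate}
Moreover, every finite connected complex $Q$ immersed in a subdivision of $X$ has $\chi(Q)\le1$.
\end{lemma}

\begin{proof}
We have $\kappa(\Delta)=2\pi-\sum c(\Delta')$, summed over the components $\Delta'$, where $c(\Delta')=\pi\chi(\Delta')+|\Delta'|$. For a tree, $c=\pi+|\Delta'|$. If $\Delta'$ contains a cycle, pruning its hanging trees does not increase $c$. The pruned graph has $c\ge2\pi+\epsilon$ if $x$ is a vertex, and $c=2\pi$ otherwise. This proves (1)--(3).

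Collapse $Q$ until it has no free edges and no vertices of valence one. If the result is not a point, every link is disconnected or contains a cycle. Then $\chi(Q)\le0$ by (2) and \eqref{eq:GB}.
\end{proof}

\section{Basic observations about trails}\label{sec:basic}

A \emph{trail} in $\tX$ is a concatenation of segments with no turns. Trails are finite unless stated otherwise, and constant paths count as trails. The next proposition and its proof follow the surface case in \cite{HVW}.

\begin{proposition}\label{prop:unique}
Trails are injective, and two points of $\tX$ are joined by at most one trail.
\end{proposition}

\begin{proof}
A nonconstant trail with equal endpoints is a loop with at most one turn. Given distinct trails with the same endpoints, delete their longest common initial part. What remains is a loop with at most two turns, and if there are two, one of them has positive angle. Both cases contradict Proposition \ref{prop:disk}.
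\end{proof}

We write $[x,y]$ for the trail from $x$ to $y$ when it exists. Segments are trails, so closed cells embed in $\tX$ and a trail meets each of them in a connected set. A \emph{breakpoint} of a trail is an interior point at which it passes through a vertex or crosses an open edge transversally. An edge contains at most two breakpoints of a given trail.

\begin{lemma}\label{lem:companion}
There is a constant $C_1$ with the following property. Let $\tau$ and $\tau'$ be trails with endpoints in the 1-skeleton. Suppose their initial points and their terminal points are joined by two paths in the 1-skeleton, made of $n\ge1$ segments in total. Then all but $C_1n$ of the breakpoints of $\tau$ lie on a closed edge that meets $\tau'$.
\end{lemma}

\begin{proof}
Let $D$ be a reduced diagram bounded by the two trails and the two connecting paths. There are at most $n+2$ turns, so $D$ has at most $\pi n/\epsilon$ singular interior vertices. Call an edge of $\tX$ \emph{exceptional} if it meets a connecting path or contains the image of one of these vertices. There are $O(n)$ exceptional edges. It suffices to show that each breakpoint $x$ lies on an edge that is exceptional or meets $\tau'$.

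Let $\bar x$ be the corresponding boundary vertex of $D$. If its link is disconnected, the boundary path visits $\bar x$ a second time. Since $\tau$ is injective, $x$ then lies on $\tau'$ or on a connecting path.

Otherwise the link is an immersed arc of length at least $\pi$ joining the two directions of $\tau$. Follow it from one end to the next point that is the direction of an edge $e$ of $\tX$. The distance traveled lies in $(0,\pi)$, so by Lemma \ref{lem:girth} this is not a direction of $\tau$. Hence $e\cap\tau=\{x\}$.

Now follow the preimage of $e$ in $D$ away from $\bar x$. At a nonsingular interior vertex the link passes through both poles, so we can continue along $e$. We stop on reaching a singular interior vertex or the boundary of $D$. In the second case the point reached does not map to $\tau$, so it maps to $\tau'$ or to a connecting path. In either case $e$ is as required.
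\end{proof}

\begin{corollary}\label{cor:qg}
A trail $[x,y]$ has $O(\dist(x,y)+1)$ breakpoints. Consequently trails are uniform quasigeodesics, when parameterized to take unit time between consecutive breakpoints.
\end{corollary}

\begin{proof}
Discard the first and last segments, so that the endpoints lie in the 1-skeleton. Apply the lemma with $\tau'$ a point, which lies on boundedly many edges. For the last statement, apply this to subtrails.
\end{proof}

\section{Connecting points with trails}\label{sec:connect}

The existence proof in \cite{HVW} propagates rays through a triangulated plane and depends on planarity. We use a continuity method instead, as in the Cartan--Hadamard theorem \cite[II.4]{BH}. Although $\tX$ has no compatible metric, the cells along any single trail do.

\subsection{Chains}
A \emph{chain} is a finite complex $N$ with a combinatorial map to $\tX$ that is locally injective away from vertices, built as follows. Start with one cell. Repeatedly attach a new edge or triangle along a vertex, or a new triangle along an edge.

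Scaling the cells one at a time makes all gluings isometric. The resulting metric is $\mathrm{CAT}(0)$ by the gluing theorem \cite[II.11.1]{BH}. The link of each vertex of $N$ is a forest, immersed in a link of $\tX$. The geodesics of $N$ are the concatenations of segments whose two directions at each junction are at distance at least $\pi$ in the link in $N$. If $v\ne y$ and $y_n\to y$ in $N$, then the directions from $v$ to $y_n$ converge to the direction from $v$ to $y$.

A geodesic of $N$ is \emph{flat} at an interior vertex if its two directions there are at distance exactly $\pi$ in $N$. By Lemma \ref{lem:girth}, its image in $\tX$ can have a turn only at the image of a vertex where it is not flat.

Suppose we are given a direction at a point of $N$, and an immersed path in the link in $\tX$ that starts at the image of this direction. We can enlarge $N$ so that the path lifts. Each time the path enters a triangle from an edge, attach that triangle along the edge, unless it is already attached there. We call this \emph{extending along} the path.

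\begin{lemma}\label{lem:lift}
A trail with $m$ breakpoints lifts to a geodesic in a chain with $O(m+1)$ cells. At each interior vertex, either the lift is flat or the directions of the trail are at distance greater than $\pi$ in $\tX$.
\end{lemma}

\begin{proof}
Start with the cell carrying the first segment. At a breakpoint where the two directions are at distance $\pi$, extend along a shortest path between them. This adds boundedly many cells, and the resulting chain carries the next segment. At a breakpoint where the distance exceeds $\pi$, which is necessarily a vertex, attach the next cell along that vertex.
\end{proof}

\subsection{Limits and perturbations}

\begin{lemma}\label{lem:closed}
Suppose $x_n\to x$ and $y_n\to y$ in $\tX$, and that each $[x_n,y_n]$ exists. Then $[x,y]$ exists. If points $z_n\in[x_n,y_n]$ converge to $z$, then $z\in[x,y]$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:qg}, Lemma \ref{lem:lift} and local finiteness, we may assume that all these trails lift to geodesics in a single chain $N$. We may also assume that the lifts of $x_n$, $y_n$ and $z_n$ converge. The geodesics then converge to a geodesic $\sigma$ containing the limit of the lifts of $z_n$.

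Let $v$ be an interior vertex of $\sigma$ at which it is not flat. For large $n$, the directions from $v$ to the endpoints of the $n$th geodesic are still at distance greater than $\pi$ in $N$. So this geodesic passes through $v$, and its directions there converge to those of $\sigma$. Their distances in $\tX$ are at least $\pi$, and this passes to the limit. Hence $\sigma$ maps to a trail.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose $[x,y]$ exists and $s$ is a segment starting at $y$. Then $[x,y']$ exists for all $y'\in s$ near $y$.
\end{lemma}

\begin{proof}
We may assume that $x\ne y$. Let $\xi$ and $\eta$ be the directions of $[y,x]$ and $s$ at $y$. If $d_y(\xi,\eta)\ge\pi$, concatenate. Otherwise lift $[x,y]$ to a geodesic $\sigma$ as in Lemma \ref{lem:lift}, and extend the chain along a shortest path from $\xi$ to $\eta$. Now $s$ lifts as well, and makes an angle less than $\pi$ with $\sigma$.

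Let $\sigma'$ be the geodesic from the lift of $x$ to the lift of $y'$. It avoids the lift of $y$, and for $y'$ near $y$ it is uniformly close to $\sigma$. So each interior vertex $v$ of $\sigma'$ is an interior vertex of $\sigma$. At $v$ the backward directions of the two geodesics agree and the forward directions are close.

If the directions of $\sigma$ at $v$ are at distance greater than $\pi$ in $\tX$, the same holds for $\sigma'$. Otherwise $\sigma$ is flat at $v$. Then the directions of $\sigma'$ are joined in the chain by an immersed path of length in $[\pi,\pi+\epsilon/2)$. By Lemma \ref{lem:girth}, this length is also their distance in $\tX$. So $\sigma'$ maps to a trail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trails}(1)]
Join $x$ to $y$ by a concatenation of segments $\gamma:[0,1]\to\tX$. The set of $t$ for which $[x,\gamma(t)]$ exists contains $0$. It is closed by Lemma \ref{lem:closed} and open to the right by Lemma \ref{lem:open}, so it contains $1$. Uniqueness is Proposition \ref{prop:unique}.
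\end{proof}

\section{Closed trails}\label{sec:closed}

\begin{proof}[Proof of Theorem \ref{thm:trails}(2)]
Let $l\ne1$, fix $p\in\tX$, and put $\tau_n=[p,l^np]$. The orbit $\langle l\rangle p$ is a quasigeodesic. By Corollary \ref{cor:qg} and the Morse lemma, all the $\tau_n$ lie in a fixed neighborhood $U$ of this orbit. The set $U$ meets finitely many $\langle l\rangle$-orbits of cells, and $l$ moves its points a bounded distance. Call a subtrail \emph{regular} if it contains no vertex. There are two cases.

\smallskip
\emph{Case 1: the regular subtrails of the $\tau_n$ have boundedly many breakpoints.}
A trail is determined by its endpoints. So the oriented subtrails joining consecutive vertices of the $\tau_n$ fall into finitely many $\langle l\rangle$-orbits. For large $n$, some $\tau_n$ contains such a subtrail $\sigma$ and later contains $l^k\sigma$, with $k\ne0$. Take the part of $\tau_n$ from the start of $\sigma$ to the start of $l^k\sigma$. Its translates under $\langle l^k\rangle$ form an axis of $l^k$.

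\smallskip
\emph{Case 2: there are regular subtrails with arbitrarily many breakpoints.}
Let $\sigma$ be a long one with endpoints on edges, and let $e_0,e_1,\dots$ be the edges it meets, in order. Apply Lemma \ref{lem:companion} to $\sigma$ and $l\sigma$. For all but boundedly many $i$ we obtain $l^{-1}e_i=e_{j(i)}$ for some $j(i)$. By Corollary \ref{cor:qg}, $|j(i)-i|$ is bounded.

Suppose $j(i)$ and $j(i+1)$ are both defined. The edges $e_{j(i)}$ and $e_{j(i+1)}$ lie in a common triangle, which $\sigma$ meets in a segment. So $|j(i+1)-j(i)|=1$. As $j$ is injective, it has the form $c+i$ or $c-i$ on each interval of its domain. On a long interval the bound on $|j(i)-i|$ leaves only $j(i)=c+i$, with $c$ bounded. Also $c\ne0$, because $l$ preserves no edge.

Up to $\langle l\rangle$ there are finitely many periodic sequences of edges in $U$ of this kind, so one of them occurs for arbitrarily long intervals. After doubling the period we have the following. There are an element $g=l^{\pm2}$ and a sequence $(e_i)_{i\in\mathbb Z}$ with $e_{i+q}=ge_i$, such that for each $m$ a regular trail $\sigma_m$ crosses $e_{-mq},\dots,e_{mq}$ consecutively.

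Develop the strip of triangles between these edges into the plane. Each $\sigma_m$ becomes straight. The element $g$ acts by a similarity, which preserves orientation because $g$ is a square. The angle at which $\sigma_m$ crosses $e_{iq}$ lies in $(0,\pi)$. From $i$ to $i+1$ it changes by a fixed signed sum of angles of triangles, independent of $i$ and $m$. Since $m$ is arbitrary, this sum is zero. So $g$ acts by a translation or a dilation with positive ratio.

Identify $e_0$ affinely with $[0,1]$, and $e_{iq}$ with $e_0$ using $g^i$. Let $t_i\in[0,1]$ be the point where $\sigma_m$ crosses $e_{iq}$. Then
\[t_{i+1}-t_i=\lambda^i(t_1-t_0)\]
for a constant $\lambda>0$ independent of $m$. Summing over $0\le i<m$ if $\lambda\ge1$, and over $-m\le i<0$ otherwise, gives $|t_1-t_0|\le1/m$. So along a subsequence $t_{-1}$, $t_0$ and $t_1$ converge to the same point $y\in e_0$. By Lemma \ref{lem:closed}, $y\in[g^{-1}y,gy]$. Hence the translates of $[y,gy]$ form an axis of $g$.
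\end{proof}

\section{Lifting subgroups to a free group}\label{sec:free}

In this section $X$ has negative sectional curvature and $G$ is nontrivial.

\subsection{Blowing up the vertices}
For a vertex $v$ of $X$, form a connected graph $\Gamma_v$ by adding one point to $\Lk(v)$ and joining it by an edge to each vertex of $\Lk(v)$. Let $b$ be the largest first Betti number of the graphs $\Gamma_v$.

Blow up each vertex $v$ to its link, so that each triangle becomes a hexagon, and enlarge the link to $\Gamma_v$. Call the result $X^*$. Each hexagon has a free side, so $X^*$ collapses to a graph. Crushing each $\Gamma_v$ to a point recovers $X$. Fix a nonsingular point $p\in\tX$ and use its image as base point. We obtain a free group $F=\pi_1X^*$ and a surjection $\varphi:F\to G$. Let $\tX^*$ be the cover of $X^*$ with deck group $G$.

For each pair $\xi,\eta\in\Lk(v)$, fix a path $k(\xi,\eta)$ in $\Gamma_v$ from $\xi$ to $\eta$. We require that $k(\eta,\xi)$ be the reverse of $k(\xi,\eta)$, and that $k(\xi,\eta)$ be the shortest path in $\Lk(v)$ whenever $d_v(\xi,\eta)<\pi+\epsilon/2$. This is possible by Lemma \ref{lem:girth}.

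For nonsingular $x,y\in\tX$, let $w(x,y)$ be the path in $\tX^*$ obtained from $[x,y]$ as follows. Wherever the trail passes through a vertex with directions $\xi$ and $\eta$, insert $k(\xi,\eta)$. Then $w(gx,gy)=g\,w(x,y)$, and $w(y,x)$ is the reverse of $w(x,y)$. For $l\in G$, let $u_x(l)\in F$ be the class of the projection of
\[w(p,x)\cdot w(x,lx)\cdot w(lx,lp).\]
Thus $\varphi(u_x(l))=l$.

Call a nonsingular point \emph{$H$-axial} if it lies on an axis of a nontrivial element of $H$. By Theorem \ref{thm:trails}, every nontrivial subgroup has such points. Put
\[C_0=1+b\,(8+4\pi/\epsilon).\]

\begin{proposition}\label{prop:main}
Let $H\le G$ have finite rank $r\ge1$. Given finitely many $H$-axial points $x_i$ and elements $l_i\in H$, there is a subgroup of $\varphi^{-1}(H)$ of rank at most $C_0r$ containing every $u_{x_i}(l_i)$.
\end{proposition}

The proof occupies the next three subsections. Bounding curvature on an immersed complex with few generators is Wise's method \cite{Wis}. Here trails ensure that the paths we must include bring no positive curvature with them.

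\subsection{An immersed complex}
Let $h_1,\dots,h_r$ generate $H$, and let $x_i$ lie on an axis of $a_i\in H$. Consider the trails
\[[p,h_jp],\qquad [p,x_i],\qquad [x_i,l_ix_i],\qquad [a_i^{-1}x_i,a_ix_i].\]
Subdivide $X$ along their images. Their projections to $H\backslash\tX$ form a finite connected graph $W$ containing the image $\hat p$ of $p$. Every endpoint lies in $Hp$ or in some $Hx_i$, and $x_i$ is interior to the last trail listed. So at every vertex of $W$ other than $\hat p$, two directions of $W$ are at distance at least $\pi$.

Each loop in a basis of $\pi_1(W,\hat p)$ is homotopic in $H\backslash\tX$ to a product of the $r$ loops coming from $[p,h_jp]$ and their inverses. Attach a reduced disk diagram to $W$ for each of these relations. The resulting complex has an $r$-generated fundamental group, with image $H$ in $G$.

Now fold \cite{Sta}. That is, identify edges that have a common initial vertex and the same image, for as long as possible, and then identify 2-cells that have the same boundary path and the same image. Each step is surjective on fundamental groups. We obtain a finite connected complex $Z$ immersed in the subdivision of $X$. Its fundamental group is $r$-generated with image $H$. In particular $\chi(Z)\ge1-r$.

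Let $z_0$ be the image of $\hat p$. For each vertex $z$ of $Z$, regard its link $\Delta_z$ as a subgraph of a link of $X$. If $z\ne z_0$, then $z$ comes from a vertex of $W$ other than $\hat p$, or from an interior vertex of a reduced diagram. In the first case $\Delta_z$ contains two points at distance at least $\pi$, and in the second it contains a cycle. By Lemma \ref{lem:sub}, $\kappa(z)\le0$ for $z\ne z_0$, and $\kappa(z_0)\le\pi$. By \eqref{eq:GB},
\begin{equation}\label{eq:T}
T:=\sum_z\max(-\kappa(z),0)\le\pi-2\pi\chi(Z)\le2\pi r.
\end{equation}

\subsection{Counting vertices}
The complex $Z$ may have many more than $r$ singular vertices, but most are of two simple kinds. Call a singular vertex $z$
\begin{itemize}
\item \emph{ordinary} if $\Delta_z$ is a tree of length less than $\pi+\epsilon/2$,
\item \emph{thin} if $\Delta_z$ consists of two points, and
\item \emph{special} otherwise.
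\end{itemize}

\begin{lemma}\label{lem:special}
There are at most $(8+4\pi/\epsilon)r$ special vertices.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, at most $4\pi r/\epsilon$ vertices have $\kappa\le-\epsilon/2$. Let $z$ be special with $\kappa(z)>-\epsilon/2$. By Lemma \ref{lem:sub}, $\Delta_z$ is a forest. If it has $m$ components, then $\kappa(z)=(2-m)\pi-|\Delta_z|$, so $m\le2$. If $m=1$ then $z$ is ordinary. Hence $\Delta_z$ consists of two trees and has positive length.

The curvature of such a vertex can be arbitrarily close to zero, so we count these vertices differently. Cut $Z$ at every singular vertex whose link consists of two trees. Each such vertex becomes two \emph{tips}, and a tip whose link has length $\ell$ has curvature $\pi-\ell$.

Let $Q$ be a component of the cut complex, and suppose it has $n$ tips. Let $t(Q)$ be the total length of the links of its tips, plus the sum of $\max(-\kappa,0)$ over its other vertices. Then $\sum_Qt(Q)=T$. By \eqref{eq:GB},
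\[\pi n\le2\pi\chi(Q)+t(Q),\]
with equality if $z_0\notin Q$. Since $\chi(Q)\le1$ by Lemma \ref{lem:sub}, we get $n\le2+t(Q)/\pi$.

If $z_0\notin Q$, the equality shows that $t(Q)$ is an integer multiple of $\pi$. If in addition $Q$ has a tip with link of positive length, then $t(Q)\ge\pi$, and so $n\le3t(Q)/\pi$. Allowing for the one component containing $z_0$, at most $2+3T/\pi\le8r$ tips have links of positive length.
\end{proof}

\subsection{The free subgroup}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Blow up each singular vertex $z$ of $Z$ to its link $\Delta_z$. Let $v$ be the image of $z$ in $X$. Enlarge $\Delta_z$ to a connected graph $\Gamma_z$ mapping to $\Gamma_v$, as follows.
\begin{itemize}
\item If $z$ is ordinary, take $\Gamma_z=\Delta_z$.
\item If $z$ is thin with $\Delta_z=\{\xi,\eta\}$, take an arc from $\xi$ to $\eta$, mapping to $k(\xi,\eta)$.
\item If $z$ is special, take a copy of $\Gamma_v$.
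\end{itemize}
This gives a finite connected complex $Z^*$ with a map to $X^*$. Crushing each $\Gamma_z$ to a point recovers $Z$, and $\Gamma_z$ is a tree unless $z$ is special. By Lemma \ref{lem:special},
\[b_1(Z^*)\le b_1(Z)+\sum_zb_1(\Gamma_z)\le C_0r.\]

Let $P$ be the image of $\pi_1(Z^*,z_0)$ in $F$. It is a free quotient of $\pi_1Z^*$, so $\rk P\le b_1(Z^*)\le C_0r$. Also $\varphi(P)\le H$, because $\pi_1Z$ has image $H$.

The path $[p,x_i]\cdot[x_i,l_ix_i]\cdot[l_ix_i,l_ip]$ projects to a loop in $W$, and so gives a loop in $Z$ based at $z_0$. Suppose this loop passes through a singular vertex $z$ with directions $\xi,\eta\in\Delta_z$. These directions are distinct, since the three trails are joined at nonsingular points. We claim that $k(\xi,\eta)$ lifts to a path in $\Gamma_z$ from $\xi$ to $\eta$. For thin and special vertices this holds by construction. If $z$ is ordinary, the arc from $\xi$ to $\eta$ in the tree $\Delta_z$ has length less than $\pi+\epsilon/2$, so it equals $k(\xi,\eta)$ by Lemma \ref{lem:girth}.

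Thus the loop defining $u_{x_i}(l_i)$ lifts to a loop in $Z^*$, and $u_{x_i}(l_i)\in P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:models}}
We use a theorem of Takahasi \cite{Tak}; see also \cite{MVW}. It says that a finitely generated subgroup $A$ of $F$ lies in only finitely many subgroups $B\le F$ such that no proper free factor of $B$ contains $A$.

\begin{proof}[Proof of Theorem \ref{thm:models}]
Take $P_H$ trivial if $H$ is trivial. Otherwise consider the set of all $u_x(l)$ with $l\in H$ and $x$ an $H$-axial point. It is a subset of the countable group $F$. Enumerate it, and let $A_n$ be generated by the first $n$ elements. Choose $B_n$ of least rank with $A_n\le B_n\le\varphi^{-1}(H)$.

The ranks of the $B_n$ are nondecreasing, and they are at most $C_0\rk H$ by Proposition \ref{prop:main}. So they are constant for $n\ge n_0$. For such $n$, no proper free factor of $B_n$ contains $A_{n_0}$, as it would have rank less than $\rk B_{n_0}$. By Takahasi's theorem, a single subgroup equals $B_n$ for infinitely many $n$. Call it $P_H$. It contains all the elements $u_x(l)$, so $\varphi(P_H)=H$. This proves (1).

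Now suppose $L=H\cap gKg^{-1}$ is nontrivial, and choose an $L$-axial point $x$. Then $x$ is $H$-axial and $g^{-1}x$ is $K$-axial. Let $f\in\varphi^{-1}(g)$ be the class of the projection of $w(p,x)\cdot w(x,gp)$. For $l\in L$, the element $f\,u_{g^{-1}x}(g^{-1}lg)\,f^{-1}$ is represented by
\[w(p,x)\,w(x,gp)\cdot w(gp,x)\,w(x,lx)\,w(lx,lgp)\cdot w(lgp,lx)\,w(lx,lp).\]
After cancellation this is the path defining $u_x(l)$. Hence $u_x(l)\in P_H\cap fP_Kf^{-1}$ for every $l\in L$. So the image of this intersection contains $L$, and by (1) it is contained in $L$. This proves (2).
\end{proof}

\section{Questions}\label{sec:questions}

Our constant grows as the curvature bound $\epsilon$ tends to zero. The results of \cite{AJ,FM} suggest that this may be a defect of the method.

\begin{question}
Does Theorem \ref{thm:HN} hold with $C=1$, when $\rr$ is replaced by $\max(-\chi,0)$? Is there at least a single constant that works for all hyperbolic 3-manifolds with geodesic boundary?
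\end{question}

Wise's definition also makes sense when some angles are negative. Our proof does not cover that case, because such cells have no Euclidean model.

\begin{question}
Does Theorem \ref{thm:models} hold for arbitrary real angles?
\end{question}

\begin{question}
Which torsion-free hyperbolic groups have free models in the sense of Theorem \ref{thm:models}? Does every locally quasiconvex one have them?
\end{question}

\begin{thebibliography}{MVW}
\bibitem[AJ]{AJ} Y. Antol\'in and A. Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. 158 (2022).
\bibitem[BB]{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002).
\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[FM]{FM} S. Fisher and I. Morales, \emph{The Hanna Neumann conjecture for graphs of free groups with cyclic edge groups}, preprint, 2023.
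\bibitem[Fri]{Fri} J. Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. 233 (2015).
\bibitem[Ger]{Ger} S. Gersten, \emph{Reducible diagrams and equations over groups}, in Essays in group theory, Springer, 1987.
\bibitem[Hem]{Hem} J. Hempel, \emph{The finitely generated intersection property for Kleinian groups}, in Knot theory and manifolds, Lecture Notes in Math. 1144, Springer, 1985.
\bibitem[HVW]{HVW} W. P. Hooper, F. Valdez and B. Weiss, \emph{Stellar foliation structures on surfaces}, arXiv:2301.03727.
\bibitem[How]{How} A. G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954).
\bibitem[JW]{JW} K. Jankiewicz and D. Wise, \emph{Incoherent Coxeter groups}, arXiv:1503.03102.
\bibitem[Koj]{Koj} S. Kojima, \emph{Polyhedral decomposition of hyperbolic manifolds with boundary}, Proc. Workshops Pure Math. 10 (1990).
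\bibitem[MPW]{MPW} E. Mart\'inez-Pedroza and D. Wise, \emph{Coherence and negative sectional curvature in complexes of groups}, Michigan Math. J. 62 (2013).
\bibitem[MW]{MW} J. McCammond and D. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. 84 (2002).
\bibitem[MVW]{MVW} A. Miasnikov, E. Ventura and P. Weil, \emph{Algebraic extensions in free groups}, in Geometric group theory, Birkh\"auser, 2007.
\bibitem[Min]{Min} I. Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. 175 (2012).
\bibitem[HN]{HN} H. Neumann, \emph{On the intersection of finitely generated free groups}, Publ. Math. Debrecen 4 (1956); Addendum, 5 (1957).
\bibitem[WN]{WN} W. Neumann, \emph{On intersections of finitely generated subgroups of free groups}, in Groups--Canberra 1989, Lecture Notes in Math. 1456, Springer, 1990.
\bibitem[Pri]{Pri} S. Pride, \emph{Star-complexes, and the dependence problems for hyperbolic complexes}, Glasgow Math. J. 30 (1988).
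\bibitem[Sho]{Sho} H. Short, \emph{Quasiconvexity and a theorem of Howson's}, in Group theory from a geometrical viewpoint, World Scientific, 1991.
\bibitem[Som]{Som} T. Soma, \emph{Intersection of finitely generated surface groups}, J. Pure Appl. Algebra 66 (1990).
\bibitem[Sta]{Sta} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
\bibitem[Tak]{Tak} M. Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. 3 (1951).
\bibitem[Wis]{Wis} D. Wise, \emph{Sectional curvature, compact cores, and local quasiconvexity}, Geom. Funct. Anal. 14 (2004).
\end{thebibliography}

\end{document}
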